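\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}
\title{Integrable discretizations of the vector/matrix nonlinear Schr\"odinger equation with arbitrarily high order of accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Darboux matrix with large B\"acklund parameters transports the linear eigenfunctions of an integrable system approximately over a short segment of space-time. In this paper, we take two $N$-fold Darboux matrices for the matrix nonlinear Schr\"odinger (NLS) system and fix their parameters by a Pad\'e condition. For every positive integer $N$, their compatibility condition is an explicit, local and rational scheme in which both space and time are discrete. The scheme has a Lax pair, is symplectic and admits the Hermitian conjugation reduction for rectangular matrices, so it covers the Manakov model. We prove that it converges to smooth solutions with an error $O(h^{2N})$, where $h$ is the mesh width and the time step is at most a constant times $h^2$. For multisoliton solutions, which are obtained in closed form, the error bound grows only linearly in space and time. Letting the time step tend to zero, we also obtain an integrable space-discretization of order $2N$. Its first member, $N=1$, is the second-order lattice of Tsuchida.
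\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The search for difference equations that share the integrability of the nonlinear Schr\"odinger (NLS) equation began with Ablowitz and Ladik~\cite{AL}, who discretized first the space variable and then the time variable. Their time-discretization was later recast in local form~\cite{Suris,Tsu10}. The matrix NLS system~\cite{ZS74}, which contains the Manakov model~\cite{Mana}, is harder to treat, because the discretization must respect the Hermitian conjugation between its two unknowns. An early fully discrete equation~\cite{Linden} involves the square root of a matrix. In 2015, Tsuchida~\cite{Tsu15} used a binary B\"acklund--Darboux transformation as a spectral problem and found a rational three-point lattice, with continuous time, that admits the Hermitian conjugation reduction. He also obtained a Yang--Baxter map on projection matrices (cf.~\cite{TU,GV,KP}) and identified it as a discrete principal chiral model.

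Maps of this kind have since been used to discretize other equations. Krajnik, Ilievski and Prosen~\cite{KIP} arranged them in a brickwork pattern to obtain symplectic space-time discretizations of Landau--Lifshitz models on Grassmannians. Kuk and Gabitov~\cite{KG} recently turned Tsuchida's map into an explicit scheme for the Maxwell--Bloch equations and observed second-order convergence numerically. Noncommutative lattices of NLS type based on elementary Darboux matrices are studied in~\cite{KRX,KR}. If these systems are viewed as approximations to a differential equation, two points remain unsatisfactory.
\begin{itemize}
\item The accuracy is low. The local integrable discretizations of the NLS equation known to us are at most of second order, even in the scalar case. High-order methods that conserve the mass, energy and momentum are available~\cite{ALTZ}, but they are not designed to have a Lax pair.
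\item The continuous limit is usually taken only formally. Convergence has been proved for some hyperbolic equations of surface theory~\cite{BMS} and, for data merely in $L^2$, for the scalar continuous-time Ablowitz--Ladik lattice~\cite{KOVW}. We are not aware of an error estimate for a fully discrete integrable version of the vector or matrix NLS equation.
\end{itemize}

In this paper, we show that integrability imposes no limit on the order of accuracy. For each $N\ge1$, we construct a fully discrete matrix NLS system, equation (\ref{scheme}), and prove that it converges with order $2N$, estimate (\ref{main}). The system is explicit, local and rational. It has a Lax pair, a symplectic structure and conserved quantities in involution, and it admits the self-focusing, self-defocusing and mixed Hermitian reductions. As in collocation methods, the higher order is paid for by more unknowns: after the reduction, there are $N$ matrices per mesh interval. For $N=1$, the local map is Tsuchida's Yang--Baxter map in the arrangement of~\cite{KIP}, up to a change of variables; what is new there is the NLS limit and its proof. For $N\ge2$, the result appears to be new even for the scalar NLS equation.

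We rely on several known ideas. The Darboux matrices are those of the dressing method~\cite{ZS79}. Their interpretation as shifts of all the times of the hierarchy is due to Miwa~\cite{Miwa}, and we handle it by loop-group factorization as in~\cite{SW,TU}. Diagonal Pad\'e approximants play the same role here as in Gauss--Legendre Runge--Kutta methods~\cite{HW}. The error estimate uses Strang's device of a corrected approximate solution~\cite{Strang}. The new step is to choose $N$ B\"acklund parameters, all in one half-plane, so that the unwanted shifts of the times $t_3,\dots,t_{2N}$ cancel. The cancellation gives the accuracy, and the half-plane condition gives a positive conserved mass and hence stability.

The plan of the paper is as follows. Section~2 constructs the scheme, establishes its algebraic properties and takes the continuous-time limit. Section~3 proves the error estimates. Section~4 contains concluding remarks, and appendix~\ref{app} proves that the required B\"acklund parameters exist.

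\section{A high-order discretization of the matrix NLS system}

In this section, we assign $N$-fold Darboux matrices to the two diagonal directions of a space-time lattice and derive the scheme from their permutability.

\subsection{The continuous matrix NLS system}

We consider the system~\cite{ZS74}
\begin{equation}\label{NLS}
\left\{
\begin{split}
&\ii Q_t+Q_{xx}-2QRQ=0,\\
&\ii R_t-R_{xx}+2RQR=0,
\end{split}
\right.
\end{equation}
for an $l_1\times l_2$ matrix $Q$ and an $l_2\times l_1$ matrix $R$. Its Lax pair is $\Psi_x=\mathcal U\Psi$, $\Psi_t=\mathcal V\Psi$, where
\[
\mathcal U=\mat{-\ii\zeta I}{Q}{R}{\ii\zeta I},\qquad
\mathcal V=\mat{-2\ii\zeta^2I-\ii QR}{2\zeta Q+\ii Q_x}{2\zeta R-\ii R_x}{2\ii\zeta^2I+\ii RQ}.
\]
The Hermitian conjugation reduction is
\begin{equation}\label{herm}
R=J_2Q^\dagger J_1,
\end{equation}
with constant Hermitian matrices satisfying $J_1^2=I$ and $J_2^2=I$. It includes the self-focusing case $R=-Q^\dagger$ and the self-defocusing case $R=Q^\dagger$. We write $\sigma_3=\diag(I,-I)$ and $E=\diag(0,I)$, and a bar denotes complex conjugation.

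The Riccati equations
\[
\mathsf u_x=-2\ii\zeta\mathsf u+Q-\mathsf uR\mathsf u,\qquad
\mathsf v_x=2\ii\zeta\mathsf v+R-\mathsf vQ\mathsf v
\]
have formal solutions $\mathsf u(\zeta)=\sum_{k\ge1}U_k\zeta^{-k}$ and $\mathsf v(\zeta)=\sum_{k\ge1}V_k\zeta^{-k}$. The coefficients are the differential polynomials defined by
\begin{equation}\label{rec}
\begin{aligned}
2\ii U_1&=Q,&\qquad 2\ii U_{k+1}&=-U_{k,x}-\sum_{i+j=k}U_iRU_j,\\
2\ii V_1&=-R,& 2\ii V_{k+1}&=V_{k,x}+\sum_{i+j=k}V_iQV_j.
\end{aligned}
\end{equation}
Under (\ref{herm}), induction gives $V_k=J_2U_k^\dagger J_1$. For a solution of (\ref{NLS}), we define $G$, $\Lambda_1$ and $\Lambda_2$ by
\begin{equation}\label{G}
G=\mat{I}{\mathsf u}{\mathsf v}{I},\qquad
G_x=\mathcal UG-G\Lambda_1,\qquad G_t=\mathcal VG-G\Lambda_2.
\end{equation}
The Riccati equations state that $\Lambda_1=-\ii\zeta\sigma_3+\diag(Q\mathsf v,R\mathsf u)$. By the zero-curvature equation, the off-diagonal part $\Omega$ of $\Lambda_2$ obeys $\Omega_x=[\Lambda_1,\Omega]$, and the highest power of $\zeta$ in this relation forces $\Omega=0$. Hence $\Lambda_2=\diag(\mathcal V_{11}+\mathcal V_{12}\mathsf v,\mathcal V_{22}+\mathcal V_{21}\mathsf u)$. Inserting $U_1$ and $V_1$, we find that the two block-diagonal matrices satisfy
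\begin{equation}\label{Lambda}
\Lambda_1=-\ii\zeta\sigma_3+O(\zeta^{-1}),\qquad
\Lambda_2=-2\ii\zeta^2\sigma_3+O(\zeta^{-1}).
\end{equation}

\subsection{Multiple B\"acklund--Darboux transformations}

We collect some standard facts about dressing matrices~\cite{ZS79,TU}, with proofs. Let $a(z)$ be a rational function of degree $N$ with finite simple zeros $p_1,\dots,p_N$ and finite simple poles $q_1,\dots,q_N$. Let $w=(u_j,v_j)_{j=1}^N$ consist of $l_1\times l_2$ matrices $u_j$ and $l_2\times l_1$ matrices $v_j$. A rational matrix $D(z)$ is called a \emph{Darboux matrix of type $a$ with data $w$} if its only singularities are simple poles at the $q_j$ and
\begin{equation}\label{def}
D(\infty)=\mat{I}{0}{0}{a(\infty)I},\quad
D(p_j)\col{u_j}{I}=0,\quad
\operatorname*{Res}_{z=q_j}D(z)\col{I}{v_j}=0.
\end{equation}
If the block matrix $K$ with entries $K_{kj}=(I-v_ku_j)/(p_j-q_k)$ is invertible, these conditions are met by
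\begin{equation}\label{D}
D(z)=D(\infty)\left\{I-\sum_{j,k=1}^N\frac1{z-q_k}\col{u_j}{I}(K^{-1})_{jk}\begin{bmatrix}-v_k&I\end{bmatrix}\right\}.
\end{equation}
At $w=0$, $K$ is a Cauchy matrix, so (\ref{D}) applies to all small $w$.

We introduce
\[
n_+(u)=\mat{I}{u}{0}{I},\qquad n_-(v)=\mat{I}{0}{v}{I}.
\]
By (\ref{def}), the matrices $Dn_+(u_j)\diag(I,a^{-1}I)$ and $Dn_-(v_j)\diag(I,a^{-1}I)$ are holomorphic at $p_j$ and $q_j$, respectively. Liouville's theorem then gives $\det D=a^{l_2}$, so these matrices are also invertible there. Consequently, $D(p_j)$ has rank $l_1$, the residue at $q_j$ has rank $l_2$, and $D$ determines its data. Conversely, if $D'$ has the same type and data as $D$, then $D'D^{-1}$ has no poles and equals $I$ at infinity. Thus, the type and the data determine $D$.

A block matrix $X$ acts on the two kinds of data by
\begin{align*}
X[u]&=(X_{11}u+X_{12})(X_{21}u+X_{22})^{-1},\\
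X\{v\}&=(X_{21}+X_{22}v)(X_{11}+X_{12}v)^{-1}.
\end{align*}
Let $D$ and $D'$ have types $a$ and $a'$ and data $w$ and $w'$, where all the zeros and poles of $a$ and $a'$ are distinct. Let $\widetilde D'$ be of type $a'$ with the data
\[
\widetilde u_j'=D(p_j')[u_j'],\qquad \widetilde v_j'=D(q_j')\{v_j'\},
\]
and define $\widetilde D$ by exchanging the roles of $D$ and $D'$. It follows directly from (\ref{def}) that $\widetilde D'D$ and $\widetilde DD'$ are both of type $aa'$ with data $(w,w')$. Uniqueness gives Bianchi's permutability relation
\begin{equation}\label{Bianchi}
\widetilde D'D=\widetilde DD'.
\end{equation}
The same argument with three factors shows that the map $(w,w')\mapsto(\widetilde w,\widetilde w')$ is consistent around a cube.

\subsection{Discrete time evolution}

We use the lattice points $(x,t)=(nh,m\tau)$ with $n+m$ even, and set
\[
z=h\zeta,\qquad \kappa=\frac{2\tau}{h^2},\qquad \theta(z)=z+\kappa z^2.
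\]
When $Q=R=0$, the Lax pair transports $\Psi$ from $(x,t)$ to $(x\pm h,t+\tau)$ by a scalar multiple of $\diag(I,\ee^{2\ii\theta(\pm z)}I)$. A Darboux matrix of type $a$ with zero data is $\diag(I,aI)$. We therefore choose the type $A(z)$ such that
\begin{equation}\label{Pade}
A(z)=\prod_{j=1}^N\frac{1-z/z_j}{1-z/\bar z_j}
=\ee^{2\ii\theta(z)}\left(1+cz^{2N+1}+O(z^{2N+2})\right)
\end{equation}
for some constant $c$. In appendix~\ref{app}, we prove the following fact. \emph{For each $N$, there is a $\kappa_N\in(0,\infty]$ such that, for $0\le\kappa<\kappa_N$, condition (\ref{Pade}) is satisfied by distinct points $z_1,\dots,z_N$ of the open upper half-plane that depend smoothly on $\kappa$. At $\kappa=0$, we have $A(z)A(-z)=1$.}

For $N=1$, we can take $\kappa_1=\infty$, and $1/z_1=\kappa-\ii$. For $N=2$, we can take $\kappa_2=1/\sqrt3$; a convenient choice is
\begin{equation}\label{N2}
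\tau=\frac{h^2}6,\qquad
\frac1{z_{1,2}}=\frac{1-\ii}2\pm\frac{1+\ii}{2\sqrt3}.
\end{equation}

From now on, $D(z;w)$ denotes the matrix (\ref{D}) of type $A$, with $p_j=z_j$ and $q_j=\bar z_j$. We define $\mathcal F(w,w')=(\widetilde u_j,\widetilde v_j)_{j=1}^N$ by
\begin{equation}\label{F}
\widetilde u_j=\left.\frac{D(z;w)}{A(z)}\right|_{z=-z_j}[u_j'],\qquad
\widetilde v_j=D(-\bar z_j;w)\{v_j'\}.
\end{equation}
The matrices $D/A$ and $D$ are regular in the lower and upper half-planes, respectively, and the denominators of the two actions in (\ref{F}) equal $I$ at $w=w'=0$. Thus, $\mathcal F$ is a rational map that is holomorphic near the origin and depends smoothly on the $z_j$.

We place two sets of data $w^\pm_{n,m}$ at each lattice point. The fully discrete matrix NLS system is
\begin{equation}\label{scheme}
\left\{
\begin{split}
w^-_{n+1,m+1}&=\mathcal F(w^+_{n,m},w^-_{n,m}),\\
w^+_{n-1,m+1}&=\mathcal F(w^-_{n,m},w^+_{n,m}).
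\end{split}
\right.
\end{equation}
Its Lax pair is
\[
\Psi_{n\pm1,m+1}=D^\pm_{n,m}\Psi_{n,m},\qquad D^\pm_{n,m}(z):=D(\pm z;w^\pm_{n,m}).
\]
To see this, suppose first that
\begin{equation}\label{generic}
z_j+\bar z_k\ne0\quad\text{for all }j,k.
\end{equation}
Then the zeros and poles of $A(z)$ and $A(-z)$ are all distinct, the scalar factor in (\ref{F}) has no effect, and (\ref{Bianchi}) becomes the zero-curvature equation
\begin{equation}\label{ZC}
D^-_{n+1,m+1}D^+_{n,m}=D^+_{n-1,m+1}D^-_{n,m}.
\end{equation}
Conversely, we recover (\ref{scheme}) from (\ref{ZC}) by comparing the kernels at $\pm z_j$ and the kernels of the residues at $\pm\bar z_j$.

\emph{Remark.} Equation (\ref{ZC}) and the identities in the next subsection do not use the Pad\'e condition. We derive them for small data and arbitrary distinct $z_j$ in the upper half-plane satisfying (\ref{generic}). By continuity in the $z_j$, they remain valid without (\ref{generic}). They extend to general data as rational identities.

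\subsection{Reductions and conserved structures}\label{sec:structure}

Let us first show that (\ref{scheme}) preserves the Hermitian conjugation reduction
\begin{equation}\label{dherm}
v_j=J_2u_j^\dagger J_1,\qquad j=1,\dots,N.
\end{equation}
With $J=\diag(J_1,-J_2)$, this condition means that the two block columns in (\ref{def}) are $J$-orthogonal. The residue of $D(z)JD(\bar z)^\dagger$ at $z_j$ has the left factor
\[
D(z_j)J\col{-v_j^\dagger}{I}=-D(z_j)\col{u_j}{I}J_2=0,
\]
and the residue at $\bar z_j$ is its Hermitian conjugate. Since $|A(\infty)|=1$, we obtain $D(z)JD(\bar z)^\dagger=J$, or equivalently $D(\bar z)^\dagger JD(z)=J$. Therefore, $D(-z_j)$ and $D(-\bar z_j)$ carry a $J$-orthogonal pair of block columns to another such pair, which proves the claim.

The scheme also preserves the reductions that lead to other multicomponent NLS equations~\cite{FK,Svi}, such as those to symmetric or antisymmetric matrices. Let $\mathscr J_1$ and $\mathscr J_2$ be complex linear spaces of matrices such that $uvu\in\mathscr J_1$ and $vuv\in\mathscr J_2$ for $u\in\mathscr J_1$ and $v\in\mathscr J_2$. The argument leading to (\ref{Bianchi}) gives the factorization
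\begin{equation}\label{factor}
D=D(\infty)B_N\cdots B_1,\qquad
B_j=g_j\diag\Bigl(I,\frac{z-z_j}{z-\bar z_j}I\Bigr)g_j^{-1},
\end{equation}
where
\[
g_j=n_+(u_j^\circ)\,n_-\bigl(v_j^\circ(I-u_j^\circ v_j^\circ)^{-1}\bigr).
\]
Here, $(u_j^\circ,v_j^\circ)$ is the image of $(u_j,v_j)$ under $B_{j-1}\cdots B_1$, evaluated at $z_j$ and $\bar z_j$. Hence $\mathcal F$ is composed of sums, scalar multiples and the operations $u(I\pm vu)^{-1}$ and $v(I\pm uv)^{-1}$. These preserve $\mathscr J_1$ and $\mathscr J_2$, because $u(vu)^k\in\mathscr J_1$ and $v(uv)^k\in\mathscr J_2$ by induction on $k$.

Next, we construct the symplectic structure by the usual $r$-matrix argument~\cite{FT} (cf.~\cite{KP,KIP}). We can write $B_j=(zI-X_j)/(z-\bar z_j)$, where $X_j$ runs over the conjugacy class of $\diag(\bar z_jI,z_jI)$ with local coordinates $(u_j^\circ,v_j^\circ)$. The triangular change of variables $w\mapsto(X_1,\dots,X_N)$ is invertible near $w=0$. On each class, we take the nondegenerate Lie--Poisson bracket $\{X\overset{\otimes}{,}X\}=[\mathcal P,X\otimes I]$, where $\mathcal P$ permutes the tensor factors. Variables with different labels $j$, $n$ or $\pm$ Poisson commute. Each $B_j$ then satisfies Sklyanin's relation
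\begin{equation}\label{Skl}
\{B(z)\overset{\otimes}{,}B(z')\}=\Bigl[\frac{\mathcal P}{z-z'},B(z)\otimes B(z')\Bigr].
\end{equation}
This relation passes to products of Poisson-commuting factors, including constant ones. Its sign is reversed by $z\to-z$ and also by matrix inversion. Thus, $D^+$ and $(D^-)^{-1}$ both satisfy (\ref{Skl}). We now write (\ref{ZC}) as
\[
\mathcal L_{n,m}:=D^+_{n,m}(D^-_{n,m})^{-1}=(D^-_{n+1,m+1})^{-1}D^+_{n-1,m+1}.
\]
The matrix $\mathcal L_{n,m}$ satisfies (\ref{Skl}) for the bracket at level $m$ as well as for the bracket at level $m+1$. Moreover, the new variables are rational functions of $\mathcal L_{n,m}$: the kernel of its value at $z_j$ and that of its residue at $\bar z_j$ give $w^+_{n-1,m+1}$, and the remaining factor gives $w^-_{n+1,m+1}$. The two brackets therefore agree on the new variables, that is, (\ref{scheme}) is symplectic. Under (\ref{dherm}), $X_j-(\operatorname{Re}z_j)I$ lies on an adjoint orbit of the unitary group of $J$, and the structure restricts to a real symplectic structure.

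On a periodic lattice, let $\mathcal T_m$ be the ordered product of the $\mathcal L_{n,m}$ over one period. The two expressions for $\mathcal L_{n,m}$ show that $\mathcal T_m$ and $\mathcal T_{m+1}$ differ by a cyclic permutation of factors. The quantities $\tr\mathcal T_m(z)^k$ are thus conserved, and they are in involution by (\ref{Skl}).

Finally, we derive the conservation law on which the stability rests. Writing $D=D(\infty)(I+D_1/z+\cdots)$, we set
\[
\mu(w):=-\ii\tr(D_1)_{11}=-\ii\sum_{j,k}\tr\left[u_j(K^{-1})_{jk}v_k\right].
\]
The terms of order $1/z$ in (\ref{ZC}) give
\begin{equation}\label{mass}
\mu(w^+_{n-1,m+1})+\mu(w^-_{n+1,m+1})=\mu(w^+_{n,m})+\mu(w^-_{n,m}).
\end{equation}
Up to quartic terms, $\mu$ equals $\sum_{j,k}(\gamma^{-1})_{jk}\tr(u_jv_k)$, where
\[
\gamma_{kj}=\frac{\ii}{z_j-\bar z_k}=\int_0^\infty\overline{\ee^{\ii z_ks}}\,\ee^{\ii z_js}\,\mathrm ds.
\]
This Gram matrix is positive definite because the $z_j$ are distinct points of the upper half-plane. We can thus define a norm by
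\begin{equation}\label{norm}
|w|^2=\sum_{j,k}(\gamma^{-1})_{jk}\tr\bigl(u_ju_k^\dagger+v_j^\dagger v_k\bigr).
\end{equation}
The local map in (\ref{scheme}) commutes with the scaling $(u,v)\to(\lambda u,\lambda^{-1}v)$. Hence it has no quadratic terms, and its linear part acts separately on the $u$'s and the $v$'s. Since the reduction $v_j=-u_j^\dagger$ is preserved, these two linear actions are Hermitian conjugates of each other. The quadratic part of (\ref{mass}) on this reduction shows that each of them is isometric. We conclude that, \emph{even without any reduction, the local map is a linear isometry of $|w^+|^2+|w^-|^2$ plus terms of degree at least three.}

\emph{Remark.} If $v_j=\sigma u_j^\dagger$ with $\sigma=\pm1$, then $2\sigma\mu(w)=|w|^2+O(|w|^4)$. By (\ref{mass}) and induction on $m$, a solution for which $\sum_{n,\pm}|w^\pm_{n,0}|^2$ is small exists for all $m\ge0$, and this sum never exceeds twice its initial value.

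\emph{Remark.} In the self-focusing case, no smallness is needed if (\ref{generic}) holds. In (\ref{D}), replace the block column containing $u_j$ by an arbitrary matrix $\xi_j$ of full rank, and the block row by $\xi_k^\dagger$. Then $\ii K$ is the Gram matrix of the columns of $\xi_j\ee^{\ii z_js}$, so it is always invertible. Because $D(-z_j)$ is invertible as well, (\ref{scheme}) extends to a smooth map of products of Grassmannians without any singularities. Condition (\ref{generic}) holds for (\ref{N2}) and, for every $N$, for all small $\kappa>0$ (see appendix~\ref{app}).

\subsection{Continuous-time limit}\label{sec:semi}

Let $\bw=(w_n^+,w_n^-)_{n\ \mathrm{even}}$, and let $\Phi_\kappa$ be the map defined by two steps of (\ref{scheme}). It advances the time by $2\tau=\kappa h^2$ and is smooth in $\kappa$ up to $\kappa=0$. Let us check that
\begin{equation}\label{id}
\Phi_0=\mathrm{id}.
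\end{equation}
At $\kappa=0$, the points $-z_j$ are the poles of $A$ and the points $-\bar z_j$ are its zeros. The residue of $D(z;w)$ at $-z_j$ has rank $l_2$, so by (\ref{F}) its range is spanned by the block column built from $\widetilde u_j$. Likewise, $D(-\bar z_j;w)$ has rank $l_1$, and its range is spanned by the block column built from $\widetilde v_j$. By (\ref{def}), the product $D(-z;\mathcal F(w,w'))D(z;w)$ has no poles. It equals $I$, because $A(\infty)^2=1$. Hence $D^\pm_{n,m+2}=(D^\mp_{n\pm1,m+1})^{-1}=D^\pm_{n,m}$, which proves (\ref{id}).

We thus obtain the space-discrete matrix NLS system
\begin{equation}\label{semi}
\frac{\mathrm d\bw}{\mathrm dt}=\frac1{h^2}\left.\frac{\partial\Phi_\kappa(\bw)}{\partial\kappa}\right|_{\kappa=0},
\end{equation}
which is rational and couples only neighboring sites. To find its Lax pair, set $L_n=(D^-_{n+2,m})^{-1}D^+_{n,m}$ and $\mathcal M_n=D^-_{n+1,m+1}D^+_{n,m}$. Equation (\ref{ZC}) implies $L_n(\Phi_\kappa(\bw))\mathcal M_n=\mathcal M_{n+2}L_n(\bw)$. Expanding $\mathcal M_n=I+\kappa h^2M_n+O(\kappa^2)$, we obtain
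\[
L_{n,t}+L_nM_n-M_{n+2}L_n=0.
\]
Differentiation at $\kappa=0$ also shows that (\ref{semi}) inherits the reductions, the symplectic structure and the conserved quantities.

As an example, take $N=1$ and $v=-u^\dagger$, and put $\phi_{n\pm1/2}=\pm u^\pm_n$. Formula (\ref{D}) gives
\[
D(-z_1)=\diag\Bigl(I,\frac{\kappa-\ii}{\kappa+\ii}I\Bigr)
\left\{I+\frac\ii\kappa\col uI(I+u^\dagger u)^{-1}\begin{bmatrix}u^\dagger&I\end{bmatrix}\right\}.
\]
The scheme therefore acts on alternating pairs of neighbors as $(\phi,\psi)\mapsto(F(\phi,\psi),F(\psi,\phi))$, with
\[
F(\phi,\psi)=\frac{1-\ii\kappa}{1+\ii\kappa}\Bigl\{\phi+\ii\kappa(\phi+\psi)\bigl[I-\phi^\dagger\psi-\ii\kappa(I+\phi^\dagger\phi)\bigr]^{-1}(I+\phi^\dagger\phi)\Bigr\}.
\]
Equation (\ref{semi}) becomes
\[
\ii h^2\phi_{k,t}+\sum_\pm(\phi_k+\phi_{k\pm1})(I-\phi_k^\dagger\phi_{k\pm1})^{-1}(I+\phi_k^\dagger\phi_k)-4\phi_k=0.
\]
Up to the scale of $t$ and a reordering of factors noted in~\cite{Tsu15}, this is Tsuchida's space-discrete matrix NLS equation.

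\section{Order of accuracy}

In this section, we relate the lattice variables to $Q$ and $R$ and prove that (\ref{scheme}) and (\ref{semi}) converge with order $2N$.

\subsection{The error estimate}

Let $(Q,R)$ be a $C^\infty$ solution of (\ref{NLS}) for $0\le t\le t_*$. We assume either that it is periodic in $x$, with a period that is a multiple of $2h$, or that it decreases rapidly as $x\to\pm\infty$, together with all its derivatives and uniformly in $t$. It need not be small or satisfy a reduction. As the initial data, we take
\begin{equation}\label{input}
u^\pm_{j,n,0}=\sum_{k=1}^{2N}\Bigl(\pm\frac h{z_j}\Bigr)^kU_k(nh,0),\qquad
v^\pm_{j,n,0}=\sum_{k=1}^{2N}\Bigl(\pm\frac h{\bar z_j}\Bigr)^kV_k(nh,0).
\end{equation}
The physical fields are read off from the linear formulas
\begin{equation}\label{output}
\begin{split}
Q_{n,m}&=\frac\ii h\sum_{j=1}^N\omega_jz_j\bigl(u^+_{j,n,m}-u^-_{j,n,m}\bigr),\qquad
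\omega_j=\prod_{k\ne j}\frac{z_j^2}{z_j^2-z_k^2},\\
R_{n,m}&=-\frac\ii h\sum_{j=1}^N\bar\omega_j\bar z_j\bigl(v^+_{j,n,m}-v^-_{j,n,m}\bigr).
\end{split}
\end{equation}
Both (\ref{input}) and (\ref{output}) are local and respect the Hermitian conjugation reduction. For a sequence on one time level, we write $\|X\|^2=2h\sum_n|X_n|^2$. The main result is as follows.

\medskip
\emph{Let $N\ge1$ and $0<\kappa_*<\kappa_N$. There are positive constants $h_0$ and $C$, depending only on $N$, $\kappa_*$, $t_*$ and the solution $(Q,R)$, with the following property. If $0<h\le h_0$ and $0<\tau\le\kappa_*h^2/2$, the solution of (\ref{scheme}) with the data (\ref{input}) exists for $0\le m\tau\le t_*$ and satisfies}
\begin{equation}\label{main}
\|Q_{n,m}-Q(nh,m\tau)\|+\|R_{n,m}-R(nh,m\tau)\|\le Ch^{2N}.
\end{equation}
\emph{The same estimate holds on $0\le t\le t_*$ for the continuous-time system (\ref{semi}), with $\kappa=0$ in (\ref{input}) and (\ref{output}).}
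\medskip

The proof occupies the next two subsections. Note that (\ref{input}) gives $\sum_{n,\pm}|w^\pm_{n,0}|^2=O(h)$. For $R=\pm Q^\dagger$ and small $h$, the first remark in subsection~\ref{sec:structure} therefore shows that the lattice solution exists for all $m\ge0$, with $\|Q_{n,m}\|$ bounded independently of $m$ and $h$.

\subsection{The local error}

We fix $(x,t)$ and $\kappa$ and regard $h$ as a formal variable, with $\zeta=z/h$ and $\tau=\kappa h^2/2$. Functions evaluated at shifted points are replaced by their Taylor series in $h$. Let $\mathscr A$ be the algebra of matrix series
\[
\sum_{k\ge0}\ \sum_{j\ge-k}X_{kj}h^kz^j,
\]
that is, of formal power series in $z$ and $h/z$. We call $k+j$ the \emph{weight} of $h^kz^j$; it is nonnegative and additive under multiplication. The terms with $j\ge0$ and those with $j<0$ form subalgebras $\mathscr A_+$ and $\mathscr A_-$, and $\mathscr A=\mathscr A_+\oplus\mathscr A_-$. The set $I+\mathscr A_-$ is a group, and it contains the matrix $G$ of (\ref{G}). In this subsection, a prime denotes evaluation at $(x+h,t+\tau)$.

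We first consider the exact transport along the segment $(x+sh,t+s\tau)$, $0\le s\le1$. We have $h\mathcal U+\tau\mathcal V\in\mathscr A_+$, and (\ref{Lambda}) gives
\[
h\Lambda_1+\tau\Lambda_2=-\ii\theta\sigma_3+\Lambda_-,
\]
with a block-diagonal $\Lambda_-\in\mathscr A_-$. We solve
\[
T_s=(h\mathcal U+\tau\mathcal V+\ii\theta I)T,\qquad \Delta_s=\Lambda_-\Delta,\qquad T|_{s=0}=\Delta|_{s=0}=I
\]
by iterated integrals. These converge formally, because the coefficient matrices have no constant term. By (\ref{G}) and $\sigma_3+2E=I$, the product $G\Delta\diag(I,\ee^{2\ii s\theta}I)$, with $G$ taken along the segment, satisfies the same differential equation as $T$. At $s=1$, we thus have
\begin{equation}\label{exact}
TG=W_0\diag(I,\ee^{2\ii\theta}I),\qquad W_0:=G'\Delta\in I+\mathscr A_-,\qquad T^{\pm1}\in\mathscr A_+.
\end{equation}

The Darboux matrix obeys a relation of the same form. Define the formal data
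\[
\mathsf w(x,t;h)=\bigl(\mathsf u(z_j/h),\mathsf v(\bar z_j/h)\bigr)_{j=1}^N,
\]
let $D=D(z;\mathsf w(x,t;h))$, and set $W=DG\diag(I,A^{-1}I)$. The coefficient of $h^k$ in $W$ is a rational function of $z$ with a pole of order at most $k$ at $z=0$. It has no other poles. Indeed, by (\ref{def}), the first block column of $DG$ is regular at $\bar z_j$. The second block column vanishes at $z_j$ and has at most a simple pole at $\bar z_j$, so its quotient by $A$ is regular at both points. In addition, $W=I$ at $z=\infty$. Expanding $D$ and $A$ at $z=0$, we obtain
\begin{equation}\label{approx}
DG=W\diag(I,AI),\qquad W\in I+\mathscr A_-,\qquad D\in\mathscr A_+.
\end{equation}

To compare (\ref{exact}) and (\ref{approx}), we set
\[
S=WW_0^{-1}-I\in\mathscr A_-,\qquad \rho=A\ee^{-2\ii\theta}-1=cz^{2N+1}+\cdots.
\]
Since $\Delta$ commutes with $E$, we have
\[
DT^{-1}=(I+S)\bigl(I+\rho\,G'EG'^{-1}\bigr).
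\]
The left-hand side belongs to $\mathscr A_+$, so the projection onto $\mathscr A_-$ gives
\[
S=-\bigl[\rho\,(I+S)G'EG'^{-1}\bigr]_-.
\]
Thus, every term of $S$ has weight at least $2N+1$. Write $GEG^{-1}=\sum_k\Pi_k\zeta^{-k}$. Since $G'-G$ has positive weight, the part of $S$ of weight $2N+1$ is $-c\sum_{k\ge2N+2}\Pi_kh^kz^{2N+1-k}$. A monomial in $\mathscr A_-$ of weight at least $2N+2$ contains the factor $h^{2N+3}$. Therefore,
\begin{equation}\label{S}
S=-\frac{ch^{2N+2}}z\,\Pi+O(h^{2N+3}),\qquad \Pi:=\Pi_{2N+2}.
\end{equation}
Substituting this into $W=(I+S)G'\Delta$, and denoting the off-diagonal blocks of $\Pi$ by $\Pi^{12}$ and $\Pi^{21}$, we find
\begin{equation}\label{defect}
\begin{split}
W_{12}W_{22}^{-1}&=\mathsf u'(z/h)-ch^{2N+2}z^{-1}\Pi^{12}+O(h^{2N+3}),\\
W_{21}W_{11}^{-1}&=\mathsf v'(z/h)-ch^{2N+2}z^{-1}\Pi^{21}+O(h^{2N+3}).
\end{split}
\end{equation}
At each order in $h$, these are identities between polynomials in $1/z$, so they can be evaluated at any $z\ne0$. By (\ref{F}), the left-hand sides at $z=-z_j$ and $z=-\bar z_j$, respectively, are the components of $\mathcal F(\mathsf w(x,t;h),\mathsf w(x,t;-h))$. The first terms on the right-hand sides are then the components of $\mathsf w(x+h,t+\tau;-h)$.

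The terms of order $h^{2N+2}$ in (\ref{defect}) would cost one order in (\ref{main}), so we remove them by a correction. For constant matrices $Y$ and $Z$, set
\[
f(z)=\left[A(z)\Bigl(\frac1{z^2}-\frac{2\ii}z\Bigr)-\frac1{z^2}\right]Y,\qquad
g(z)=\left[\frac1{z^2}+\frac{2\ii}z-\frac{A(z)}{z^2}\right]Z.
\]
Both functions are regular at $z=0$, because $A=1+2\ii z+O(z^2)$. By (\ref{def}),
\[
\mat If0{AI}\quad\text{and}\quad\mat I0g{AI}
\]
are the Darboux matrices with the data $(Y/z_j^2,0)$ and $(0,Z/\bar z_j^2)$, respectively. Hence the linear part of $\mathcal F$, applied to the data $(Y/z_j^2,Z/\bar z_j^2)$ in both arguments, gives
\begin{equation}\label{linear}
\left.\Bigl(\frac1{z^2}-\frac{2\ii}z\Bigr)Y\right|_{z=-z_j},\qquad
\left.\Bigl(\frac1{z^2}+\frac{2\ii}z\Bigr)Z\right|_{z=-\bar z_j}.
\end{equation}
The terms in $1/z$ cancel the unwanted terms in (\ref{defect}) if $Y=\frac{\ii c}2h^{2N+2}\Pi^{12}$ and $Z=-\frac{\ii c}2h^{2N+2}\Pi^{21}$. The terms in $1/z^2$ reproduce the correction at the new point up to $O(h^{2N+3})$. Accordingly, we define $\widehat w(x,t;h)$ by the finite sums
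\begin{equation}\label{what}
\begin{split}
\widehat u_j&=\sum_{k=1}^{2N+2}\Bigl(\frac h{z_j}\Bigr)^kU_k+\frac{\ii c\,h^{2N+2}}{2z_j^2}\Pi^{12},\\
\widehat v_j&=\sum_{k=1}^{2N+2}\Bigl(\frac h{\bar z_j}\Bigr)^kV_k-\frac{\ii c\,h^{2N+2}}{2\bar z_j^2}\Pi^{21}.
\end{split}
\end{equation}
The correction is even in $h$, and it affects the nonlinear part of $\mathcal F$ only at order $h^{2N+4}$. Combining (\ref{defect}) and (\ref{linear}), we arrive at
\begin{equation}\label{local}
\mathcal F\bigl(\widehat w(x,t;h),\widehat w(x,t;-h)\bigr)=\widehat w(x+h,t+\tau;-h)+O(h^{2N+3}).
\end{equation}
Apart from the remainder, both sides are smooth functions of $h$, so Taylor's theorem turns this formal statement into an actual estimate. Replacing $h$ by $-h$ gives the second equation of the scheme. Thus, $\widehat w^\pm_{n,m}:=\widehat w(nh,m\tau;\pm h)$ satisfies (\ref{scheme}) up to $O(h^{2N+3})$.

\subsection{Stability and convergence}

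In the following, all constants are independent of $h$ and of $\kappa\in[0,\kappa_*]$. The norms (\ref{norm}) are uniformly equivalent on this interval. We denote the lattice solution and the approximate solution at level $m$ by $\bw_m$ and $\widehat{\bw}_m$.

For even $m$, consider the residual $\Phi_\kappa(\widehat{\bw}_m)-\widehat{\bw}_{m+2}$ at a fixed point $(x,t)$ as a smooth function of $(h,\kappa)$. By (\ref{local}), its Taylor coefficients in $h$ vanish through order $2N+2$ for every $\kappa$. By (\ref{id}), it vanishes identically at $\kappa=0$. It is therefore bounded by $\kappa h^{2N+3}$ times the supremum of its derivative $\partial_\kappa\partial_h^{2N+3}$. This derivative is a smooth function of $h$, $\kappa$ and finitely many derivatives of $Q$ and $R$ at points within distance $2h$ of $x$, and it vanishes when $Q$, $R$ and these derivatives do. Hence it is bounded in the periodic case and decreases rapidly in $x$ in the other case. Summing over the lattice, we obtain
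\begin{equation}\label{residual}
\|\Phi_\kappa(\widehat{\bw}_m)-\widehat{\bw}_{m+2}\|\le C\kappa h^{2N+3}.
\end{equation}
The same reasoning bounds the residual of a single step by $Ch^{2N+3}$.

By subsection~\ref{sec:structure}, $\Phi_\kappa$ is a linear isometry plus a local map that vanishes to third order at the origin. By (\ref{id}), the latter also vanishes at $\kappa=0$. Thus, if all the entries of two sequences $\bw$ and $\bw'$ are bounded by a small $\varepsilon$, then
\begin{equation}\label{Lip}
\|\Phi_\kappa(\bw)-\Phi_\kappa(\bw')\|\le(1+C\kappa\varepsilon^2)\|\bw-\bw'\|.
\end{equation}

Set $e_m=\|\bw_m-\widehat{\bw}_m\|$. From (\ref{input}) and (\ref{what}), we have $e_0\le Ch^{2N+1}$, and the entries of $\widehat{\bw}_m$ are bounded by $C_0h$ for some $C_0$. As long as the entries of $\bw_m$ are bounded by $(C_0+1)h$, the next two steps are defined, and (\ref{residual}) and (\ref{Lip}) give
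\[
e_{m+2}\le(1+C\tau)e_m+C\tau h^{2N+1}.
\]
Iterating this inequality, we obtain
\begin{equation}\label{em}
e_m\le C(1+t_*)\ee^{Ct_*}h^{2N+1}.
\end{equation}
Each entry of $\bw_m-\widehat{\bw}_m$ is at most $e_m/\sqrt{2h}=O(h^{2N+1/2})$, which is less than $h$ for small $h$. The assumed bound on $\bw_m$ is therefore reproduced, and induction proves (\ref{em}) for all even $m$ with $m\tau\le t_*$. A single further step gives $e_m=O(h^{2N+1})$ for odd $m$.

The $\omega_j$ in (\ref{output}) are the Lagrange weights that extrapolate from the nodes $z_j^{-2}$ to $0$, so
\begin{equation}\label{Lagrange}
\sum_{j=1}^N\omega_jz_j^{-2k}=\delta_{k0},\qquad 0\le k\le N-1.
\end{equation}
Applied to $\widehat{\bw}_m$, the formulas (\ref{output}) thus return $2\ii U_1=Q$ and $-2\ii V_1=R$, with an error of norm $O(h^{2N})$. Replacing $\widehat{\bw}_m$ by $\bw_m$ changes the result by at most $Ce_m/h=O(h^{2N})$. This proves (\ref{main}).

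It remains to treat continuous time. Fix a small $h$. On a ball of square-summable sequences, with radius independent of $h$, the right-hand side of (\ref{semi}) is Lipschitz continuous, and $\Phi_\kappa$ differs from its Euler step of length $\kappa h^2$ by $O(\kappa^2)$. The sequences $\bw_m$ have unweighted $\ell^2$ norm $O(h^{1/2})$, so they stay in the ball of half that radius. By the convergence theorem for one-step methods, the solution of (\ref{semi}) exists on $[0,t_*]$ and is the limit of $\bw_m$, $m$ even, as $\kappa\to0$. Since the constant in (\ref{main}) does not depend on $\kappa$, the estimate passes to the limit. This completes the proof.

\subsection{Multisoliton solutions}

The constant in (\ref{em}) may grow exponentially with $t_*$. For solitons, integrability gives a much better bound. Consider the self-focusing case, and choose distinct points $\zeta_1,\dots,\zeta_d$ in the upper half-plane and $l_1\times l_2$ matrices $C_1,\dots,C_d$. Let $H(\zeta;b)=I+H_1(b)/\zeta+\cdots$ be the Darboux matrix of type $\prod_k(\zeta-\zeta_k)/(\zeta-\bar\zeta_k)$ with data $(b_k,-b_k^\dagger)$. The $d$-soliton solution of (\ref{NLS}) is~\cite{ZS79}
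\[
Q(x,t)=2\ii\bigl(H_1(b(x,t))\bigr)_{12},\qquad b_k(x,t)=C_k\ee^{-2\ii(\zeta_kx+2\zeta_k^2t)}.
\]
By the Gram matrix argument in subsection~\ref{sec:structure}, $H$ extends smoothly in $b$ to a compact product of Grassmannians. In particular, its expansion at $\zeta=\infty$ is uniform in $b$.

For small $h$, we define
\begin{equation}\label{soliton}
\begin{split}
b_{k,n,m}&=C_kA(h\zeta_k)^{-(m+n)/2}A(-h\zeta_k)^{-(m-n)/2},\\
u^\pm_{j,n,m}&=H(\pm z_j/h;b_{n,m})[0],\qquad v^\pm_{j,n,m}=H(\pm\bar z_j/h;b_{n,m})\{0\}.
\end{split}
\end{equation}
These data satisfy $v=-u^\dagger$, because $H(\bar\zeta)^\dagger H(\zeta)=I$. Applying (\ref{Bianchi}) to $H(z/h;b_{n,m})$ and $\diag(I,A(\pm z)I)$, we obtain
\[
D^\pm_{n,m}(z)H(z/h;b_{n,m})=H(z/h;b_{n\pm1,m+1})\diag(I,A(\pm z)I).
\]
Letting both sides act on zero data at $z=\mp z_j$ and $z=\mp\bar z_j$, as in (\ref{F}), shows that (\ref{soliton}) is an exact solution of (\ref{scheme}).

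By (\ref{Lagrange}), $Q_{n,m}=2\ii(H_1(b_{n,m}))_{12}+O(h^{2N})$ uniformly in $n$ and $m$. Put $r(z)=\log A(z)-2\ii\theta(z)$. Its odd part is $O(z^{2N+1})$. Its even part is $O(\kappa z^{2N+2})$, because it vanishes at $\kappa=0$. Hence $b_{k,n,m}=\ee^{\delta_k}b_k(nh,m\tau)$ with
\[
|\delta_k|\le C\bigl(|n|h^{2N+1}+m\kappa h^{2N+2}\bigr).
\]
The scalings $b_k\to\ee^{\delta}b_k$ are generated by smooth vector fields on a compact manifold, so they change $H_1$ by at most $C|\delta|$. We conclude that, \emph{at every lattice point with $m\ge0$,}
\begin{equation}\label{long}
|Q_{n,m}-Q(nh,m\tau)|\le Ch^{2N}\bigl(1+|nh|+m\tau\bigr).
\end{equation}

\section{Concluding remarks}

We have constructed integrable discretizations of the matrix NLS system of every even order, with either discrete or continuous time, and proved the error estimate (\ref{main}). They keep the properties that distinguish the lattice of~\cite{Tsu15}, namely locality, a rational nonlinearity, a Lax pair and the Hermitian conjugation reduction. In particular, (\ref{scheme}) with the parameters (\ref{N2}) and $l_1=1$ is an explicit fourth-order integrable scheme for the scalar NLS equation and the Manakov model.

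The results have some limitations. The time step is at most of order $h^2$, as is usual for explicit schemes, and we have given an explicit value of $\kappa_N$ only for $N\le2$. The estimate (\ref{main}) concerns smooth solutions, so it does not contain the low-regularity theorem of~\cite{KOVW}. Integrability is meant in the sense of a Lax pair, multidimensional consistency and an $r$-matrix structure; we have not counted the independent conserved quantities. We have made no numerical comparison with other methods. It remains open whether the linear growth in (\ref{long}) extends to general rapidly decreasing solutions.

\appendix
\section{Existence of the B\"acklund parameters}\label{app}

In this appendix, we solve (\ref{Pade}) by Gauss quadrature. We use the following classical fact~\cite{Akh}. Let $c_0,\dots,c_{2N-1}$ be real numbers such that the Hankel matrix $(c_{j+k})_{j,k=0}^{N-1}$ is positive definite. Then there are distinct real nodes $s_1,\dots,s_N$ and positive weights $\nu_1,\dots,\nu_N$, depending smoothly on the $c_k$, such that $\sum_j\nu_js_j^k=c_k$ for $0\le k\le2N-1$.

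We define real polynomials $c_k(\kappa)$ by $\tan\theta(z)=\sum_{k\ge0}c_kz^{k+1}$. The partial fraction expansion
\[
\tan z=\sum_s\frac{s^2z}{1-sz},\qquad s=\pm\frac2\pi,\ \pm\frac2{3\pi},\ \pm\frac2{5\pi},\ \dots,
\]
shows that the $c_k(0)$ are the moments of a positive measure with infinite support. The Hankel matrix is thus positive definite at $\kappa=0$, and hence for small $|\kappa|$. Whenever it is positive definite, we set
\[
\chi(z)=\sum_{j=1}^N\frac{\nu_jz}{1-s_jz}=\tan\theta(z)+O(z^{2N+1}),\qquad
A=\frac{1+\ii\chi}{1-\ii\chi}.
\]
The function $\chi$ is real and rational of degree $N$, and it maps each of the upper and lower half-planes into itself. Therefore, $A$ has $N$ zeros in the open upper half-plane, its poles are their complex conjugates, and $A(0)=1$. This gives (\ref{Pade}).

Next, we show that the zeros are simple. Write $A=P/\bar P$, where $P=\prod_j(1-z/z_j)$ and $\bar P=\prod_j(1-z/\bar z_j)$. At $\kappa=0$, we have $A_z-2\ii A=O(z^{2N})$. The polynomial $P_z\bar P-P\bar P_z-2\ii P\bar P$ has degree exactly $2N$, so it is a nonzero multiple of $z^{2N}$. Evaluating it at $z_j\ne0$, we find $P_z(z_j)\ne0$. The zeros thus remain simple, and depend smoothly on $\kappa$, for small $|\kappa|$. This proves the existence of $\kappa_N$.

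Two rational functions of degree $N$ that are regular at $z=0$ and differ by $O(z^{2N+1})$ coincide. Displaying the dependence on $\kappa$, we therefore have $A_{-\kappa}(z)=1/A_\kappa(-z)$, and in particular $A_0(z)A_0(-z)=1$. It also follows that (\ref{generic}) is equivalent to $z_j(\kappa)\ne z_k(-\kappa)$ for all $j$ and $k$. For $j\ne k$ and small $\kappa$, this holds by continuity. For $j=k$, note that $(\partial_\kappa-z^2\partial_z)A$ at $\kappa=0$ is $O(z^{2N+1})$ by (\ref{Pade}), while its product with $\bar P^2$ is a polynomial of degree at most $2N$. It must vanish, so $\mathrm dz_j/\mathrm d\kappa=-z_j^2\ne0$ at $\kappa=0$. Thus, (\ref{generic}) holds for all small $\kappa>0$.

The first moments are $c_0=1$, $c_1=\kappa$, $c_2=1/3$ and $c_3=\kappa$. For $N=1$, we obtain $\chi=z/(1-\kappa z)$ and $1/z_1=\kappa-\ii$ for every $\kappa$. For $N=2$, the Hankel matrix is positive definite when $3\kappa^2<1$, and
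\[
\chi=\frac{z(1+d_0z)}{1+d_1z+d_2z^2},\qquad P=1+(d_1+\ii)z+(d_2+\ii d_0)z^2,
\]
where
\[
d_0=-\frac{\kappa(1+3\kappa^2)}{1-3\kappa^2},\qquad
d_1=-\frac{2\kappa}{1-3\kappa^2},\qquad
d_2=\frac{9\kappa^2-1}{3(1-3\kappa^2)}.
\]
The discriminant of $P$ equals $1/3$ at $\kappa=0$ and has imaginary part $12\kappa^3/(1-3\kappa^2)$. The zeros are therefore simple for $0\le\kappa<1/\sqrt3$. At $\kappa=1/3$, we have $P=1-(1-\ii)z-\frac{2\ii}3z^2$, which gives (\ref{N2}).

\begin{thebibliography}{99}
\bibitem{AL} M.~J.~Ablowitz and J.~F.~Ladik, J.\ Math.\ Phys.\ {\bf 17} (1976) 1011; Stud.\ Appl.\ Math.\ {\bf 55} (1976) 213.
\bibitem{Suris} Yu.~B.~Suris, \emph{A note on the integrable discretization of the nonlinear Schr\"odinger equation}, arXiv:solv-int/9701010.
\bibitem{Tsu10} T.~Tsuchida, \emph{A systematic method for constructing time discretizations of integrable lattice systems: local equations of motion}, arXiv:0906.3155.
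\bibitem{ZS74} V.~E.~Zakharov and A.~B.~Shabat, Funct.\ Anal.\ Appl.\ {\bf 8} (1974) 226.
\bibitem{Mana} S.~V.~Manakov, Sov.\ Phys.\ JETP {\bf 38} (1974) 248.
\bibitem{Linden} J.~van der Linden, F.~W.~Nijhoff, H.~W.~Capel and G.~R.~W.~Quispel, Physica A {\bf 137} (1986) 44.
\bibitem{Tsu15} T.~Tsuchida, \emph{Integrable discretization of the vector/matrix nonlinear Schr\"odinger equation and the associated Yang--Baxter map}, arXiv:1505.07924.
\bibitem{TU} C.-L.~Terng and K.~Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm.\ Pure Appl.\ Math.\ {\bf 53} (2000) 1.
\bibitem{GV} V.~M.~Goncharenko and A.~P.~Veselov, \emph{Yang--Baxter maps and matrix solitons}, in New Trends in Integrability and Partial Solvability (Kluwer, 2004).
\bibitem{KP} T.~E.~Kouloukas and V.~G.~Papageorgiou, \emph{Poisson Yang--Baxter maps with binomial Lax matrices}, J.\ Math.\ Phys.\ {\bf 52} (2011) 073502.
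\bibitem{KIP} \v Z.~Krajnik, E.~Ilievski and T.~Prosen, \emph{Integrable matrix models in discrete space-time}, SciPost Phys.\ {\bf 9} (2020) 038, arXiv:2003.05957.
\bibitem{KG} I.~Kuk and I.~Gabitov, \emph{Integrable discretization of the Maxwell--Bloch equations}, arXiv:2611.30080.
\bibitem{KRX} S.~Konstantinou-Rizos and P.~Xenitidis, \emph{Integrable discretisations of the noncommutative NLS equation}, arXiv:2507.11670.
\bibitem{KR} S.~Konstantinou-Rizos, \emph{Noncommutative NLS systems: Darboux--B\"acklund transformations and integrable discretisations}, arXiv:2606.10037.
\bibitem{ALTZ} G.~Akrivis, B.~Li, R.~Tang and H.~Zhang, \emph{High-order mass-, energy- and momentum-conserving methods for the nonlinear Schr\"odinger equation}, arXiv:2609.23344.
\bibitem{BMS} A.~I.~Bobenko, D.~Matthes and Yu.~B.~Suris, \emph{Nonlinear hyperbolic equations in surface theory: integrable discretizations and approximation results}, St.\ Petersburg Math.\ J.\ {\bf 17} (2006) 39.
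\bibitem{KOVW} R.~Killip, Z.~Ouyang, M.~Visan and L.~Wu, \emph{Continuum limit for the Ablowitz--Ladik system}, arXiv:2206.02720.
\bibitem{ZS79} V.~E.~Zakharov and A.~B.~Shabat, Funct.\ Anal.\ Appl.\ {\bf 13} (1979) 166.
\bibitem{Miwa} T.~Miwa, \emph{On Hirota's difference equations}, Proc.\ Japan Acad.\ A {\bf 58} (1982) 9.
\bibitem{SW} G.~Segal and G.~Wilson, \emph{Loop groups and equations of KdV type}, Publ.\ Math.\ IH\'ES {\bf 61} (1985) 5.
\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed.\ (Springer, 1996).
\bibitem{Strang} G.~Strang, \emph{Accurate partial difference methods II. Non-linear problems}, Numer.\ Math.\ {\bf 6} (1964) 37.
\bibitem{FK} A.~P.~Fordy and P.~P.~Kulish, \emph{Nonlinear Schr\"odinger equations and simple Lie algebras}, Commun.\ Math.\ Phys.\ {\bf 89} (1983) 427.
\bibitem{Svi} S.~I.~Svinolupov, \emph{Generalized Schr\"odinger equations and Jordan pairs}, Commun.\ Math.\ Phys.\ {\bf 143} (1992) 559.
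\bibitem{FT} L.~D.~Faddeev and L.~A.~Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons} (Springer, 1987).
\bibitem{Akh} N.~I.~Akhiezer, \emph{The Classical Moment Problem} (Oliver \& Boyd, 1965), chapter~1.
\end{thebibliography}

\end{document}
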